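\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lspan}{span}

\begin{document}

\title[Self-similar blowup for the generalized SQG equation]
{Nonexistence of locally self-similar blowup for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Sobolev solution of the surface quasi-geostrophic equation on the plane cannot blow up in a locally self-similar way. The same holds for the whole generalized family $u=\n^\perp(-\Delta)^{-1+\beta/2}\theta$, $0<\beta<2$. The result covers every scaling exponent and requires no growth or integrability of the profile. It also applies to discretely self-similar collapse, to moving and rotating cores, and to rates that are not power laws. Earlier criteria required growth bounds on the profile and left a range of exponents open.
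\end{abstract}

\maketitle

\section{Description of the result}

Let $0<\beta<2$, and let $\theta\in C([0,T),H^s(\R^2))$, $s>\max\{2,1+\beta\}$, solve the generalized surface quasi-geostrophic equation
\begin{equation}\label{sqg}
\begin{split}
&\theta_t+u\cdot\n\theta=0,\\
&u=\n^\perp(-\Delta)^{-1+\beta/2}\theta .
\end{split}
\end{equation}
The case $\beta=1$ is the SQG equation, studied by Constantin, Majda and Tabak \cite{CMT} as a model of the 3D Euler equations; for $\beta>1$ see \cite{CCCGW}. The velocity is $u=\n^\perp\cP\theta$, with stream function
\begin{equation}\label{stream}
\cP\theta(x)=c_\beta\int_{\R^2}\left(\frac{1}{|x-y|^{\beta}}-\frac{1}{(1+|y|^2)^{\beta/2}}\right)\theta(y)\,dy,
\end{equation}
where $c_\beta>0$ is the constant of the Riesz potential. The second term in the kernel does not affect $u$. It makes the integral converge for all $\theta\in L^2\cap L^\infty$.

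The question addressed here is whether $\theta$ can become singular by a locally self-similar collapse, that is, whether one can have
\begin{equation}\label{ss}
\theta(x,t)=\frac{1}{(T-t)^{\frac{1+\alpha-\beta}{1+\alpha}}}\,
\Theta\left(\frac{x-x_0}{(T-t)^{\frac{1}{1+\alpha}}}\right),\qquad |x-x_0|<\rho_0,
\end{equation}
for some $\alpha>-1$ and a nonconstant profile $\Theta$. Self-similar structures are seen in computations for SQG, notably in the cascade of filament instabilities found by Scott and Dritschel \cite{SD}.

Rigorous results have followed those for the Euler equations. Chae \cite{chae} excluded globally self-similar solutions whose profile lies in two different Lebesgue spaces. Cannone and Xue \cite{CX} obtained further criteria of this type by adapting the local energy method of Chae and Shvydkoy \cite{CSh}. For the local ansatz the model result is that of Bronzi and Shvydkoy \cite{BS}: under a growth assumption, an Euler profile either vanishes or carries energy at exactly the rate dictated by scaling. Counterparts for \eqref{ss} were proved by Xue \cite{xue} for $\beta=1$, and by Bronzi, Guimar\~aes and Mondaini \cite{BGM} for $0<\beta<2$. These works assume $L^r$-growth bounds on the profile. They show that it vanishes for some values of $\alpha$, and for other values they determine the growth of its $L^p$-norms over balls. To our knowledge, it has remained open whether a nontrivial profile can occur for the latter values, or for a profile violating the growth bounds. We show that it cannot.

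Our starting point is the idea behind the recovery of the pressure in \cite{BS}. A local ansatz is overdetermined, because the nonlocal term in the equation is already fixed by the ambient solution. Bronzi and Shvydkoy compare this term along a sequence of times, identify the remainder as a harmonic function, and control it by the conserved energy of the ambient solution. For \eqref{sqg} the same comparison leaves a Riesz potential whose density vanishes in the ball. Such a remainder is far more rigid than a harmonic one, since it determines its density everywhere. Together with the conservation laws this gives a contradiction, and the bootstrap on decay rates used in \cite{BS} is not needed.

The argument does not rely on the power laws in \eqref{ss}, so we consider the more general ansatz
\begin{equation}\label{gss}
\theta(x,t)=A(t)\,\Theta\left(\frac{Q(t)^{-1}(x-x_0(t))}{\ell(t)},\ \sigma(t)\right),
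\qquad |x-x_0(t)|<\rho(t).
\end{equation}
The amplitude $A>0$, the scale $\ell>0$, the center $x_0\in\R^2$, the rotation $Q\in SO(2)$ and the phase $\sigma\in\R$ are $C^1$ functions of $t$. The radius $\rho>0$ is continuous. The profile $\Theta\in C^1(\R^2\times\R)$ is $1$-periodic in its second variable. We assume that, as $t\to T$,
\begin{equation}\label{rates}
\ell\to0,\qquad \sigma\to\infty,\qquad \rho/\ell\to\infty,\qquad \ell^\beta\lesssim A .
\end{equation}
Here $f\lesssim g$ means that $f/g$ stays bounded in the limit under consideration.

\begin{theorem}\label{t:main}
Let $0<\beta<2$, $s>\max\{2,1+\beta\}$ and $0<T\leq\infty$. Suppose that a solution $\theta\in C([0,T),H^s(\R^2))$ of \eqref{sqg} satisfies \eqref{gss} and \eqref{rates} for $t$ near $T$. Then $\Theta(y,\sigma)$ does not depend on $y$. Consequently, $\theta$ is constant in the region where \eqref{gss} holds.
\end{theorem}

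The following remarks relate the theorem to \eqref{ss} and describe its limits.

\begin{remark}[Power laws]
The ansatz \eqref{ss} is the special case of \eqref{gss} with $\ell=(T-t)^{1/(1+\alpha)}$, $A=\ell^{\beta-1-\alpha}$, $\rho=\rho_0$, $\sigma=-\log(T-t)$, and $\Theta$ independent of $\sigma$. Since $\ell^\beta/A=T-t$, conditions \eqref{rates} hold for all $\alpha>-1$. Hence $\Theta=0$ if $\alpha\neq\beta-1$, and $\Theta$ is constant if $\alpha=\beta-1$. In particular, the alternative of a nonconstant profile left by \cite{xue,BGM} never occurs. Taking $\sigma$ to be any positive multiple of $-\log(T-t)$ and allowing $\Theta$ to depend on it, we also exclude locally discretely self-similar blowup with any period. The ball may shrink, provided it does so more slowly than the core.
\end{remark}

\begin{remark}[Sharpness]
Every smooth compactly supported radial function is a steady solution of \eqref{sqg}. If it equals $1$ near the origin, we see that constant profiles do occur. If it equals $|x|^2$ near the origin, then \eqref{gss} holds with $\Theta=|y|^2$ and $A=\ell^2$ for any choice of $\ell(t)$. So the last condition in \eqref{rates} cannot be dropped. It is a mild one: $A\ell^{-\beta}$ is the rate of strain associated with the core, and we ask only that it stay away from zero.
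\end{remark}

\begin{remark}[The Euler case]
The rigidity we use fails in the limit $\beta=0$, where a radial vorticity supported in an annulus induces no velocity in the inner disc. The pressure in \cite{BS} is also governed by the Laplacian, and our proof does not extend to the Euler equations.
\end{remark}

\begin{remark}[Asymptotic self-similarity]
Theorem~\ref{t:main} concerns exact self-similarity, as do \cite{BS,xue,BGM}. It does not exclude globally self-similar solutions of infinite energy, or Sobolev solutions that only converge to a profile after rescaling. It does show that no such profile can be localized to a Sobolev solution without changing it in every ball around the singular point.
\end{remark}

\section{Recovery of the stream function}

We first collect some standard facts. The symbol $|\xi|^{\beta-1}$ is square integrable near the origin and $s+1-\beta>2$, so $u\in C([0,T),C^1_b(\R^2))$. Since $s>2$, the function $\theta$ is $C^1$ in $(x,t)$. The flow maps $X_t$ of $u$ are area-preserving diffeomorphisms of the plane, and
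\begin{equation}\label{cons}
\theta(X_t(a),t)=\theta_0(a),\qquad \|\theta(t)\|_2=\|\theta_0\|_2,\qquad \|\theta(t)\|_\infty=\|\theta_0\|_\infty,
\end{equation}
where $\theta_0=\theta(\cdot,0)$. By the Sobolev embedding we can fix $\varepsilon\in(0,1)$ such that
\begin{equation}\label{holder}
\theta_0\in C^{1,\varepsilon}(\R^2),\qquad 1+\varepsilon>\beta .
\end{equation}
If $\theta_0=0$, then $\Theta=0$ and there is nothing to prove. From now on we assume $\theta_0\neq0$.

The first lemma says that a Riesz potential cannot be continued analytically into the support of its density. For $F=0$ this is the antilocality of the potential, which goes back to M.~Riesz \cite{riesz}. The proof by extension to the half-space \cite{CS} follows a known pattern; see \cite{GSU}, and see \cite{KPPV} for its use in comparing two solutions of a nonlocal evolution equation. We give the details of the version needed here.

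\begin{lemma}\label{l:cont}
Let $w\in L^2(\R^2)\cap L^\infty(\R^2)$ be continuous. Then $\cP w$ is real-analytic outside $\supp w$. Let $F$ be real-analytic on a connected open set $O\subset\R^2$, and suppose that
\[
w=0\quad\text{and}\quad \cP w=F
\]
on some nonempty open set $O_0\subset O$. Then $w=0$ on $O$.
\end{lemma}

\begin{proof}
We extend $\cP w$ and $F$ to solutions of the same equation in one more variable, and then compare the two extensions.

\noindent\emph{Step 1.} On $\Omega=\R^3\setminus(\supp w\times\{0\})$ define
\[
W(x,z)=c_\beta\int_{\R^2}\left(\frac{1}{(|x-y|^2+z^2)^{\beta/2}}-\frac{1}{(1+|y|^2)^{\beta/2}}\right)w(y)\,dy .
\]
Let $(x,z)$ range over a small complex neighborhood of a point of $\Omega$. For $y\in\supp w$, the real part of $(x-y)\cdot(x-y)+z^2$ is then at least $c(1+|y|^2)$ for some $c>0$. So the kernel is holomorphic in $(x,z)$. It is also bounded by $C(1+|y|)^{-1-\beta}$, which is square integrable. Hence $W$ is real-analytic in $\Omega$. It is even in $z$, and $W(x,0)=\cP w(x)$ for $x\notin\supp w$. This proves the first assertion.

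Differentiating under the integral, we find
\begin{equation}\label{ext}
z\,(\Delta_xW+\p_z^2W)+(\beta-1)\,\p_zW=0\quad\text{in }\Omega .
\end{equation}
Moreover, for $z>0$,
\[
-z^{\beta-1}\p_zW(x,z)=c_\beta\int_{\R^2}\frac{\beta z^\beta}{(|x-y|^2+z^2)^{1+\beta/2}}\,w(y)\,dy .
\]
The kernel on the right is an approximate identity of mass $2\pi$. Therefore
\begin{equation}\label{trace}
-\lim_{z\to0^+}z^{\beta-1}\p_zW(x,z)=2\pi c_\beta\,w(x),\qquad x\in\R^2 .
\end{equation}

\noindent\emph{Step 2.} Let $O'$ be a connected open set that meets $O_0$ and has compact closure in $O$. Such sets cover $O$, so it suffices to show that $w=0$ on $O'$. Put
\[
E(x,z)=\sum_{k=0}^\infty a_k z^{2k}\Delta^kF(x),\qquad
a_0=1,\quad a_k=-\frac{a_{k-1}}{2k(2k-2+\beta)} .
\]
The function $F$ extends holomorphically to a complex neighborhood of $\overline{O'}$. By the Cauchy estimates, there are $M,\delta>0$ such that $|\Delta^kF|\leq M2^k(2k)!\,\delta^{-2k}$ on a smaller complex neighborhood. Also,
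\[
(2k)!\,|a_k|=\prod_{j=1}^k\frac{2j-1}{2j-2+\beta}\leq\frac{2^k}{\beta}\qquad\text{for }k\geq1 .
\]
Thus the series defines a real-analytic function on $O'\times(-\delta/2,\delta/2)$.

\noindent\emph{Step 3.} Near a point of $(O_0\cap O')\times\{0\}$ the function $W$ is analytic and even in $z$, so $W=\sum_k z^{2k}W_k(x)$ with $W_0=F$. Equation \eqref{ext} gives
\[
2k(2k-2+\beta)\,W_k=-\Delta W_{k-1},\qquad k\geq1 .
\]
Hence $W=E$ near that point. Both functions are analytic on the connected set $O'\times(0,\delta/2)$, so they coincide there. Since $E$ is even in $z$, we have $z^{\beta-1}\p_zE=O(z^\beta)$ as $z\to0^+$. Now \eqref{trace} shows that $w=0$ on $O'$.
\end{proof}

We now compare the stream function at different times. Fix a phase $\sigma_0\in\R$ and set
\[
v(y)=\Theta(y,\sigma_0),\qquad B_n=\{|y|<n\}.
\]
By \eqref{rates} and the continuity of $\sigma$, there are times $t_n\uparrow T$ such that
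\begin{equation}\label{times}
\sigma(t_n)\in\sigma_0+\Z,\qquad \rho(t_n)\geq n\,\ell(t_n),\qquad \ell(t_{n+1})<\ell(t_n).
\end{equation}
Write $A_n,\ell_n,x_n,Q_n$ for the values of $A,\ell,x_0,Q$ at $t_n$. Define the rescaled ambient solutions
\[
\vt_n(y)=A_n^{-1}\,\theta(x_n+\ell_nQ_ny,\,t_n),\qquad y\in\R^2 .
\]
Then $\vt_n\in H^s(\R^2)$, and $\vt_n=v$ in $B_n$. These properties, and \eqref{times}, are preserved if we discard finitely many times and renumber the rest.

\begin{lemma}\label{l:rec}
After finitely many of the times $t_n$ are discarded, the following statements hold.
\begin{itemize}
\item[(a)] For all $j>i\geq1$ there is $w_{ij}\in H^s(\R^2)$ such that
\[
w_{ij}=\vt_i-v\ \text{ in }B_j,\qquad \n^\perp\cP w_{ij}\cdot\n v=0\ \text{ in }B_i .
\]
In particular, $w_{ij}=0$ in $B_i$.
\item[(b)] For every $i\geq1$ there is a nonconstant real-analytic function $\phi_i$ on $B_i$ such that $\n^\perp\phi_i\cdot\n v=0$ in $B_i$.
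\end{itemize}
\end{lemma}

\begin{proof}
The ansatz confines the nonlinear term at the times $t_n$ to a fixed finite-dimensional space. A linear combination of the equations at these times therefore cancels everything except the contribution from outside the ball. The conservation laws then show that this contribution cannot be zero.

\noindent\emph{Step 1.} A change of variables in \eqref{stream} gives
\[
\cP\vt_n(y)=A_n^{-1}\ell_n^{\beta-2}\,(\cP\theta)(x_n+\ell_nQ_ny,t_n)+\mathrm{const}.
\]
Hence, at the point $x=x_n+\ell_nQ_ny$ and the time $t_n$,
\[
u\cdot\n\theta=A_n^2\ell_n^{-\beta}\,\n^\perp\cP\vt_n(y)\cdot\n\vt_n(y).
\]
The region in \eqref{gss} is open in space-time, so we may differentiate \eqref{gss} in $t$. If $\omega(t)$ denotes the angular velocity of $Q(t)$, we obtain
\[
\theta_t=A'\Theta+A\sigma'\,\p_\sigma\Theta
-A\left(\frac{\ell'}{\ell}\,y+\omega\,y^\perp+\frac{Q^{-1}x_0'}{\ell}\right)\cdot\n_y\Theta .
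\]
Denote by $e_1,\dots,e_6$ the functions
\[
v,\quad \p_\sigma\Theta(\cdot,\sigma_0),\quad y\cdot\n v,\quad y^\perp\cdot\n v,\quad \p_1v,\quad \p_2v,
\]
which do not depend on $n$. By the periodicity of $\Theta$, equation \eqref{sqg} at time $t_n$ takes the form
\begin{equation}\label{fin}
\n^\perp\cP\vt_n\cdot\n v=\sum_{k=1}^6c_{n,k}\,e_k\quad\text{in }B_n,
\end{equation}
with real numbers $c_{n,k}$.

\noindent\emph{Step 2.} Let $\xi_n=(1,c_{n,1},\dots,c_{n,6})\in\R^7$. The subspaces $\lspan\{\xi_n:n\geq j\}$ decrease with $j$, so they are eventually equal. After discarding finitely many times, we may assume that they are all equal. For $j>i$ we can then write
\[
\xi_i=\sum_{n\geq j}\lambda_n\xi_n
\]
with only finitely many $\lambda_n\neq0$. Set
\[
w_{ij}=\vt_i-\sum_{n\geq j}\lambda_n\vt_n .
\]
The first coordinate of the relation between the $\xi_n$ gives $\sum\lambda_n=1$. As $\vt_n=v$ in $B_j$ for all $n\geq j$, we obtain $w_{ij}=\vt_i-v$ in $B_j$. The other six coordinates and \eqref{fin} give $\n^\perp\cP w_{ij}\cdot\n v=0$ in $B_i$. This proves (a).

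\noindent\emph{Step 3.} By \eqref{cons},
\begin{equation}\label{ratio}
\frac{\|\vt_n\|_\infty}{\|\vt_n\|_2}=\ell_n\,\frac{\|\theta_0\|_\infty}{\|\theta_0\|_2}.
\end{equation}
The numbers $\ell_n$ are distinct, so the functions $\vt_n$ are distinct as well. Thus at most one of them equals $v$ on the whole plane. If there is one, we discard it together with its predecessors; this does not affect (a).

For each $i$ we can now find $j>i$ such that $\vt_i\not\equiv v$ in $B_j$, and then $w_{ij}\not\equiv0$. Let $\phi_i$ be the restriction of $\cP w_{ij}$ to $B_i$. It is real-analytic by Lemma~\ref{l:cont}, and $\n^\perp\phi_i\cdot\n v=0$ by (a). If $\phi_i$ were constant, Lemma~\ref{l:cont} with $O=\R^2$, $O_0=B_i$ and constant $F$ would give $w_{ij}\equiv0$. This proves (b).
\end{proof}

\section{Proof of Theorem~\ref{t:main}}

The phase $\sigma_0$ is arbitrary, so it suffices to show that $v$ is constant. The last assertion of the theorem then follows: in the connected region \eqref{gss} we have $\n\theta=0$, and hence $\theta_t=0$ by \eqref{sqg}.

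Suppose that $v$ is not constant. We will show that the ambient solution $\vt_i$ agrees with $v$ far outside $B_i$, along level curves of $v$ on which $|v|$ is bounded below. The following fact, proved afterwards, ensures that these curves travel far.

\begin{claim}\label{c:closed}
If $v$ is constant on a smooth simple closed curve, then $v$ is constant in the bounded domain enclosed by that curve.
\end{claim}

The open set $\{\n v\neq0\}$ is nonempty, and $v$ cannot vanish identically on it. So there are an open disc $D$ and a number $c_0>0$ such that
\begin{equation}\label{disc}
|v|\geq c_0\quad\text{and}\quad\n v\neq0\quad\text{in }D .
\end{equation}
Fix $i$ with $D\subset B_i$, and let $j>i$ be arbitrary.

The function $\phi_j$ of Lemma~\ref{l:rec}(b) is analytic and nonconstant on $B_j$, so $\phi_j(D)$ contains an interval. By Sard's theorem, there is $y_j\in D$ such that $\phi_j(y_j)$ is a regular value of $\phi_j$ on $B_j$. Let $\Gamma_j$ be the connected component through $y_j$ of the set
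\[
\{y\in B_j:\ \phi_j(y)=\phi_j(y_j)\}.
\]
It is a smooth curve without endpoints, relatively closed in $B_j$, with nonvanishing tangent vector $\n^\perp\phi_j$. Since $\n^\perp\phi_j\cdot\n v=0$, we have
\begin{equation}\label{level}
v=v(y_j)\quad\text{on }\Gamma_j .
\end{equation}
If $\Gamma_j$ were compact, it would be a simple closed curve. By Claim~\ref{c:closed}, $\n v$ would vanish inside it, and by continuity also at $y_j$, contrary to \eqref{disc}. So $\Gamma_j$ is not compact. Being relatively closed in $B_j$, it contains a point $z_j$ with $|z_j|>j-1$.

Next consider the function $w_{ij}$ of Lemma~\ref{l:rec}(a). It vanishes in $D$, so $\cP w_{ij}$ is analytic there. In $D$, both $\n\cP w_{ij}$ and $\n\phi_j$ are parallel to the nonzero vector $\n v$. Therefore
\[
\n^\perp\phi_j\cdot\n\cP w_{ij}=0\quad\text{in }D .
\]
As $\n\phi_j(y_j)\neq0$, we can take $\phi_j$ as one of two analytic coordinates near $y_j$. The last identity says that $\cP w_{ij}$ does not depend on the other coordinate. Hence
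\[
\cP w_{ij}=g\circ\phi_j\quad\text{near }y_j,
\]
where $g$ is real-analytic on an open interval $I$ containing $\phi_j(y_j)$.

Let $O$ be the connected component through $y_j$ of the open set $\{y\in B_j:\phi_j(y)\in I\}$. It contains the whole curve $\Gamma_j$, and $F=g\circ\phi_j$ is real-analytic on $O$. Near $y_j$ we have $w_{ij}=0$ and $\cP w_{ij}=F$. By Lemma~\ref{l:cont}, $w_{ij}=0$ on $O$. Since $w_{ij}=\vt_i-v$ in $B_j$, it follows that $\vt_i=v$ on $\Gamma_j$. With \eqref{level} and \eqref{disc}, this gives
\[
|\vt_i(z_j)|=|v(y_j)|\geq c_0,\qquad |z_j|>j-1 .
\]
Here $i$ is fixed and $j$ is arbitrarily large. But $\vt_i\in H^s(\R^2)$ tends to zero at infinity, and we have reached a contradiction.

We turn to the proof of Claim~\ref{c:closed}. Let $G$ be the enclosed domain and let $v=c$ on $\p G$. Suppose that $\delta=\max_{\overline G}|v-c|>0$. For $n$ so large that $\overline G\subset B_n$, carry the corresponding physical domain back to the initial time:
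\[
G_n=X_{t_n}^{-1}(x_n+\ell_nQ_nG).
\]
This is a bounded open set of area $\ell_n^2|G|$. By \eqref{cons},
\[
\theta_0=A_nc\ \text{ on }\p G_n,\qquad \max_{\overline{G_n}}|\theta_0-A_nc|=\delta A_n .
\]
The maximum is attained at an interior point $a$, where $\n\theta_0(a)=0$. Let $a'\in\p G_n$ be a point nearest to $a$. The open disc with center $a$ and radius $|a-a'|$ lies in $G_n$, so $\pi|a-a'|^2\leq\ell_n^2|G|$. By \eqref{holder},
\[
\delta A_n=|\theta_0(a)-\theta_0(a')|\leq\|\theta_0\|_{C^{1,\varepsilon}}\,|a-a'|^{1+\varepsilon}\lesssim\ell_n^{1+\varepsilon}.
\]
Since $\ell_n^\beta\lesssim A_n$, we obtain $\delta\lesssim\ell_n^{1+\varepsilon-\beta}\to0$, which is impossible. The claim, and with it the theorem, is proved.

\medskip

Part of the argument survives when the ansatz holds only on the scale of the core. Suppose that the condition $\rho/\ell\to\infty$ in \eqref{rates} is replaced by $\rho\geq L\ell$ for a fixed $L>0$. Then \eqref{fin} holds in $\{|y|<L\}$ for every $n$. By \eqref{ratio}, the unit vectors $\vt_n/\|\vt_n\|_2$ tend to zero uniformly, hence weakly in $L^2$. So they span an infinite-dimensional space, and we can choose eight linearly independent functions $\vt_n$. A linear relation among the corresponding vectors $\xi_n\in\R^7$ produces $w\not\equiv0$ with $w=0$ and $\n^\perp\cP w\cdot\n v=0$ in $\{|y|<L\}$. By Lemma~\ref{l:cont}, $\cP w$ is analytic and nonconstant in this ball. Thus the regular level curves of $v$ in the ball lie in level sets of a single nonconstant analytic function. We do not know whether $v$ must be constant under this weaker hypothesis.

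\begin{thebibliography}{99}

\bibitem{BGM}
A.~Bronzi, R.~Guimar\~aes and C.~Mondaini,
\emph{On the locally self-similar blowup for the generalized SQG equation},
J. Differential Equations (2025).

\bibitem{BS}
A.~Bronzi and R.~Shvydkoy,
\emph{On the energy behavior of locally self-similar blowup for the Euler equation},
Indiana Univ. Math. J. \textbf{64} (2015), 1291--1302.

\bibitem{CS}
L.~Caffarelli and L.~Silvestre,
\emph{An extension problem related to the fractional Laplacian},
Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem{CX}
M.~Cannone and L.~Xue,
\emph{Remarks on self-similar solutions for the surface quasi-geostrophic equation and its generalization},
Proc. Amer. Math. Soc. \textbf{143} (2015), 2613--2622.

\bibitem{chae}
D.~Chae,
\emph{Nonexistence of self-similar singularities for the 3D incompressible Euler equations},
Comm. Math. Phys. \textbf{273} (2007), 203--215.

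\bibitem{CCCGW}
D.~Chae, P.~Constantin, D.~C\'ordoba, F.~Gancedo and J.~Wu,
\emph{Generalized surface quasi-geostrophic equations with singular velocities},
Comm. Pure Appl. Math. \textbf{65} (2012), 1037--1066.

\bibitem{CSh}
D.~Chae and R.~Shvydkoy,
\emph{On formation of a locally self-similar collapse in the incompressible Euler equations},
Arch. Ration. Mech. Anal. \textbf{209} (2013), 999--1017.

\bibitem{CMT}
P.~Constantin, A.~Majda and E.~Tabak,
\emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar},
Nonlinearity \textbf{7} (1994), 1495--1533.

\bibitem{GSU}
T.~Ghosh, M.~Salo and G.~Uhlmann,
\emph{The Calder\'on problem for the fractional Schr\"odinger equation},
Anal. PDE \textbf{13} (2020), 455--475.

\bibitem{KPPV}
C.~Kenig, D.~Pilod, G.~Ponce and L.~Vega,
\emph{On the unique continuation of solutions to non-local non-linear dispersive equations},
Comm. Partial Differential Equations \textbf{45} (2020), 872--886.

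\bibitem{riesz}
M.~Riesz,
\emph{Int\'egrales de Riemann--Liouville et potentiels},
Acta Sci. Math. (Szeged) \textbf{9} (1938), 1--42.

\bibitem{SD}
R.~K.~Scott and D.~G.~Dritschel,
\emph{Numerical simulation of a self-similar cascade of filament instabilities in the surface quasigeostrophic system},
Phys. Rev. Lett. \textbf{112} (2014), 144505.

\bibitem{xue}
L.~Xue,
\emph{On the locally self-similar singular solutions for the surface quasi-geostrophic equation},
J. Differential Equations \textbf{261} (2016), 5590--5608.

\end{thebibliography}

\end{document}
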